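# A short proof of global well-posedness for inhomogeneous nematic liquid crystal flow with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li proved that the density-dependent simplified Ericksen–Leslie system in a bounded domain has a unique global strong solution for small data, with vacuum allowed. We give a short proof that treats dimensions two and three together and assumes no local existence theorem for the system. It rests on one identity for the $L^2$ norms of the stress and the tension field, in which no boundary integral appears. A Lipschitz bound for the director follows at once and decouples the remaining estimates.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a smooth bounded domain. Let $\nu,\lambda,\gamma>0$, and let $d^*\in\mathbb S^2$ be a constant vector. For a velocity $u$ and a director $d$ write
$$\dot u=u_t+u\cdot\nabla u,\qquad \sigma_{ij}=\partial_id\cdot\partial_jd,\qquad h=\Delta d+|\nabla d|^2d .$$
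We study
$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u-\nu\Delta u+\nabla p=-\lambda\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\\
d_t+u\cdot\nabla d=\gamma h,\qquad |d|=1,\\
(u,d)|_{\partial\Omega}=(0,d^*),\qquad (\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),
\end{gathered}\tag{1}
$$
with $p$ of mean zero. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^qY=L^q(0,\infty;Y)$. The subscript "loc" refers to $[0,\infty)$.

The data satisfy
$$\rho_0\in H^1,\quad 0\le\rho_0\le\bar\rho,\qquad u_0\in H^2\cap H^1_0,\quad \operatorname{div}u_0=0,\qquad d_0-d^*\in H^3\cap H^1_0,\quad |d_0|=1,$$
and the compatibility condition
$$\nu\Delta u_0-\nabla p_0-\lambda\operatorname{div}\sigma_0=\sqrt{\rho_0}\,g_0\quad\text{for some }(p_0,g_0)\in H^1\times L^2.\tag{2}$$
Here and below $\sigma_0$ and $h_0$ are computed from $d_0$. Put
$$E_0=\|\sqrt{\rho_0}u_0\|^2+\|\nabla d_0\|^2,\qquad E_1=\|\nabla u_0\|^2+\|\nabla^2d_0\|^2 .$$

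**Theorem.** *There is $\varepsilon_0=\varepsilon_0(\Omega,\bar\rho,\nu,\lambda,\gamma)>0$ such that, if*
$$E_0<\varepsilon_0\quad(N=2),\qquad E_0E_1<\varepsilon_0\quad(N=3),\tag{3}$$
*then (1) has a unique global solution in the class*
$$
\begin{gathered}
0\le\rho\le\bar\rho,\qquad \rho\in L^\infty_{\rm loc}H^1,\qquad \rho_t\in L^\infty_{\rm loc}L^2,\qquad p\in L^\infty H^1\cap L^2W^{1,6},\\
u\in L^\infty(H^2\cap H_0^1)\cap L^2W^{2,6},\qquad u_t\in L^2H^1_0,\qquad \sqrt\rho\,u_t\in L^\infty L^2,\\
d-d^*\in L^\infty(H^2\cap W^{1,\infty})\cap L^2H^3,\qquad d_t\in L^2H^1_0 .
\end{gathered}\tag{4}
$$
*For every $\tau>0$ it satisfies*
$$d-d^*\in W^{4,2}_2(\Omega\times(\tau,\infty))\cap L^\infty(\tau,\infty;H^3),\qquad d_t\in L^\infty(\tau,\infty;H^1_0).\tag{5}$$
*Moreover, (5) holds with $\tau=0$ if and only if $h_0=0$ on $\partial\Omega$.*

**Relation to Li's statement.** This is Theorem 1.1 of [Li1], with three corrections to the arXiv text. Each is forced.

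1. Since $|d|=1$, only $d-d^*$ can be square integrable on $\Omega\times(0,\infty)$.
2. In [Li1], condition (2) is printed with $-\nu\Delta u_0$. The sign used here is that of Li's companion paper [Li2], and (2) is necessary for a solution in the class (4); see Section 8.
3. In [Li1], (5) is asserted with $\tau=0$ without listing the condition $h_0|_{\partial\Omega}=0$. This condition is necessary, and it does not follow from the other hypotheses; see Section 8.

Thus the Theorem gives the whole of Li's conclusion for every datum satisfying his hypotheses for which that conclusion can hold.

**Previous work.** Wen and Ding [WD] proved local well-posedness with vacuum, and global existence in two dimensions for positive density and small energy. Small three-dimensional data were treated in [LW] for positive density and in [DHX] with vacuum. Large velocities and positive density in two dimensions were treated in [ZFN]. Later two-dimensional results with vacuum concern the whole plane [LLZ, LLTZ], the Neumann problem under a geometric condition on $d_0$ [LGZ], or circle-valued directors [LeW].

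For the Theorem itself, the simplest proof I know of is Li's. It starts from the local theory of [WD] and estimates about thirty integrals, most of them separately for $N=2$ and $N=3$. It also needs two trace computations, because $\Delta d\neq0$ on $\partial\Omega$, and a space-time logarithmic Sobolev inequality.

**What is new.** The contribution is the proof, which makes three simplifications.

* We differentiate $\|\nu\nabla u-\lambda\sigma\|^2+\|h\|^2$ instead of $\|\nabla u\|^2+\|\Delta d\|^2$. Since $h$ vanishes on $\partial\Omega$, there are no boundary terms. There are four interior terms, all controlled by one quantity.
* We then bound $\|\nabla d\|_\infty$ directly by Duhamel's formula. This removes the coupled higher-order estimate, the longest part of [Li1]. The estimate of $u_t$ becomes the usual one for a fluid with a given force, and (5) follows from the linear heat equation.
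* The estimates are made on one approximating sequence, which Picard's theorem provides. No local theory for (1) is used.

The proof also shows that for $N=2$ the threshold $\varepsilon_0$ depends only on $\Omega$ and $\lambda$.

Several ingredients are classical. Lin and Liu [LL] used the analogue of $\|h\|^2$, and a Galerkin scheme in the velocity alone, for the Ginzburg–Landau model. The squared stress completes the square in a functional used in [Li1]. The closing arguments in Section 4 go back to Brezis–Gallouet [BG] and Leray [Le]. The estimate of $u_t$ and the uniqueness argument follow Choe–Kim [CK] and [Li1].

## 2. Tools

Replacing $(t,u,\rho,p,\nu)$ by $(\gamma t,\ u/\gamma,\ \gamma^2\rho/\lambda,\ p/\lambda,\ \nu\gamma/\lambda)$, we may assume $\lambda=\gamma=1$. Constants $c,C>0$ depend only on $\Omega,\bar\rho,\nu$. Constants $K$ may also depend on the data. In Sections 4–6 neither kind depends on time or on the approximation index $n$.

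Besides Sobolev and interpolation inequalities, we use the following textbook facts. Let $V$ be the space of divergence-free fields in $H^1_0$.

**(T1) Elliptic regularity** [E, §6.3], [G, §IV.6]. For $v\in H_0^1$ and $k\in\{0,1,2\}$ we have $\|v\|_{H^{k+2}}\le C\|\Delta v\|_{H^k}$. Let $u\in V$ satisfy $\nu\int\nabla u:\nabla\phi=\int g\cdot\phi$ for all $\phi\in V$, where $g\in L^q$ and $q\in\{2,6\}$. Then $-\nu\Delta u+\nabla p=g$ with $\|u\|_{W^{2,q}}+\|p\|_{W^{1,q}}\le C\|g\|_q$.

Let $V_n$ be the span of the first $n$ orthonormal Stokes eigenfunctions $\phi_j\in C^\infty(\bar\Omega)$, and let $P_n$ be the $L^2$ projection onto $V_n$. On $V$ it is also orthogonal for $\int\nabla u:\nabla\phi$, and $P_nu_0\to u_0$ in $H^2$. If $u\in V_n$ satisfies the identity above only for $\phi\in V_n$, it satisfies it on $V$ with $P_ng$ in place of $g$. So $\|u\|_{H^2}\le C\|g\|$ still holds.

**(T2) Heat equation** [E, §7.1]. On $(\tau,\infty)$, suppose $z\in L^2H^1_0$, $z_t-\Delta z\in L^2L^2$ and $z(\tau)\in H^1_0$. Then $z\in L^\infty H^1_0\cap L^2H^2$ and $z_t\in L^2L^2$ on that interval. The bounds are global in time because $\|z_t-\Delta z\|^2=\|z_t\|^2+\frac{d}{dt}\|\nabla z\|^2+\|\Delta z\|^2$.

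**(T3) Heat semigroup** [H, §§1.4, 1.6]. The Dirichlet operator $-\Delta$ is sectorial on $L^4$, with domain $W^{2,4}\cap H_0^1\supset H^3\cap H^1_0$. The domain $Z$ of $(-\Delta)^{9/10}$ embeds in $C^1(\bar\Omega)\cap H^1_0$. The semigroup is bounded on $Z$, and
$$\|e^{t\Delta}g\|_Z\le Ct^{-9/10}e^{-ct}\|g\|_4 .$$

**(T4) Picard's theorem** [H, §§3.3, 3.5], [Lu, §7.1]. Let $L$ be densely defined and sectorial on a Banach space $Y$, with fractional domain $Y^\alpha$, $0<\alpha<1$. Let $G:Y^\alpha\to Y$ be Lipschitz on bounded sets. For $y(0)\in\operatorname{dom}L$, the equation $y'+Ly=G(y)$ has a maximal solution
$$y\in C([0,T);\operatorname{dom}L)\cap C^1([0,T);Y)\cap C^1((0,T);Y^\alpha).$$
If $y$ stays bounded in $Y^\alpha$, then $T=\infty$.

**(T5) Characteristics.** Let $u\in L^1_{\rm loc}(W^{1,\infty}\cap V)$. Its flow $X(t)$ is a volume-preserving bijection of $\bar\Omega$, and $X(t)^{\pm1}$ have Lipschitz constant at most $\exp\int_0^t\|\nabla u\|_\infty$. The only bounded weak solution of $\rho_t+\operatorname{div}(\rho u)=0$ with datum $\rho_0$ is $\rho_0\circ X(t)^{-1}$.

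Finally, we write the inequalities of Brezis–Gallouet and Agmon in a common form. Put
$$\ell(R)=\log(e+R)\quad(N=2),\qquad \ell(R)=R\quad(N=3).$$
Note that $\ell(kR)\le k\,\ell(R)$ for $k\ge1$. For $w\in H^2$ and $R>0$,
$$\|w\|_\infty^2\le C\ell(R)\|w\|_{H^1}^2+CR^{-1}\|w\|_{H^2}^2.\tag{6}$$
To prove this, extend $w$ to $\mathbb R^N$ and split $\int|\hat w|\,d\xi$ at $|\xi|=r$, where $r^{4-N}=R$. Then apply Cauchy–Schwarz, using $\int_{|\xi|<r}(1+|\xi|^2)^{-1}\le C\ell(R)$ and $\int_{|\xi|>r}|\xi|^{-4}=C/R$.

## 3. Approximate solutions

Write
$$v=d-d^*,\qquad f=|\nabla d|^2d-u\cdot\nabla d,\qquad S=\nu\nabla u-\sigma,\qquad \rho_{0n}=\rho_0+1/n .$$
We look for $(\rho,u,d)$ with $u(t)\in V_n$ and initial value $(\rho_{0n},P_nu_0,d_0)$. We require $\rho=\rho_{0n}\circ X^{-1}$, where $X$ is the flow of $u$, and
$$v_t-\Delta v=f,\qquad \int\rho\dot u\cdot\phi=-\int S:\nabla\phi\quad\text{for all }\phi\in V_n.\tag{7}$$
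Since $X$ preserves volume, $\int\rho\Phi=\int\rho_{0n}\,\Phi\circ X$. Hence, for $\Phi$ of class $C^1$,
$$\frac d{dt}\int\rho\Phi=\int\rho(\Phi_t+u\cdot\nabla\Phi).\tag{8}$$

**Local solvability.** With $u=\sum a_j\phi_j$, the problem reads
$$X'=u\circ X,\qquad a'=M^{-1}b,\qquad v_t-\Delta v=f,\qquad X(0)=\mathrm{id},$$
where
$$M_{ij}=\int\rho_{0n}(\phi_i\cdot\phi_j)\circ X,\qquad b_i=-\int S:\nabla\phi_i-\int\rho_{0n}\big((u\cdot\nabla u)\cdot\phi_i\big)\circ X .$$
Extend the $\phi_j$ to $C_c^\infty(\mathbb R^N)$. Replace $M^{-1}$ by a smooth function of $M$ that agrees with it on the compact set $I/n\le M\le(\bar\rho+1)I$. The right-hand sides are then Lipschitz on bounded sets, as functions of $(X,a,v)$, from $C(\bar\Omega)^N\times\mathbb R^n\times Z$ to $C(\bar\Omega)^N\times\mathbb R^n\times L^4$.

So (T4), with $L=\operatorname{diag}(0,0,-\Delta)$, gives a maximal solution on an interval $[0,T_n)$. Along it, $X$ is the flow of a field in $V_n$ and so preserves $\Omega$ and volume. Therefore the modification of $M^{-1}$ is never active. We have
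$$v\in C([0,T_n);H^2)\cap C^1((0,T_n);Z),\qquad a\in C^1([0,T_n)),$$
and the equation for $a$ shows that $a\in C^2((0,T_n))$.

**The constraint.** The function $\psi=|d|^2-1$ solves $\psi_t+u\cdot\nabla\psi-\Delta\psi=2|\nabla d|^2\psi$ with zero initial and boundary values. Testing with $\psi$ and applying Gronwall's inequality gives $|d|=1$. Hence $d\cdot\Delta d=-|\nabla d|^2$, so that
$$h\cdot d=0,\qquad |\Delta d|^2=|h|^2+|\nabla d|^4.\tag{9}$$

**The energy law.** Let $E=\|\sqrt\rho u\|^2+\|\nabla d\|^2$. Since $\operatorname{div}\sigma=\nabla d\cdot\Delta d+\frac12\nabla|\nabla d|^2$, we have $\int\sigma:\nabla u=-\int(u\cdot\nabla d)\cdot h$. Also $\frac12\frac d{dt}\|\nabla d\|^2=-\int h\cdot d_t$, and $d_t=h-u\cdot\nabla d$. Taking $\phi=u$ in (7) and using (8), we get
$$E'=-2\big(\nu\|\nabla u\|^2+\|h\|^2\big).\tag{10}$$

## 4. The main estimate

Put $w=(u,\nabla d)$ and
$$m=\|w\|_{H^1}^2,\qquad A=\|S\|^2+\|h\|^2,\qquad D=\nu\|\sqrt\rho u_t\|^2+\|\nabla d_t\|^2,\qquad B=D+\|w\|_{H^2}^2 .$$
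The functions $m$ and $A$ are continuous on $[0,T_n)$.

**Lemma.** *On $(0,T_n)$, with no smallness assumption,*
$$A'+cB\le Cm^2\ell(m).\tag{11}$$

*Proof.* Let $J=\|w\|_\infty^2\,m$. By (9) and $|\sigma|\le|\nabla d|^2$, we have the pointwise bound
$$|h|+|S|+|\nabla d|^2\le C|\nabla w|.\tag{12}$$
In particular, the cubic term in $\nabla f$ is at most $C|w||\nabla w|$. Therefore
$$\|f\|_{H^1}^2+\|u\cdot\nabla d\|_{H^1}^2+\|u\cdot\nabla u\|^2+\|\operatorname{div}\sigma\|^2\le CJ.\tag{13}$$

For $t>0$, the formula $h=d_t+u\cdot\nabla d$ shows that $h$ is continuous into $H^1_0$. The formula $h=\Delta d+|\nabla d|^2d$ shows that it is $C^1$ into $H^{-1}$. Using $h\cdot d=0$, we obtain
$$\tfrac12\tfrac d{dt}\|h\|^2=\langle h_t,h\rangle=-\int\nabla d_t:\nabla h+\int|\nabla d|^2d_t\cdot h .$$
Taking $\phi=u_t$ in (7) gives
$$\tfrac12\tfrac d{dt}\|S\|^2=-\nu\int\rho\dot u\cdot u_t-\int S:\sigma_t .$$
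The sum of these two identities is
$$\tfrac12A'+D=-\nu\int\rho(u\cdot\nabla u)\cdot u_t-\int S:\sigma_t-\int\nabla(u\cdot\nabla d):\nabla d_t+\int|\nabla d|^2d_t\cdot h .\tag{14}$$

By (12), (13) and $|\sigma_t|\le2|w||\nabla d_t|$, the first three terms are at most $C\sqrt{JD}$. The last is at most $CJ$, because by (12)
$$|\nabla d|^2|d_t||h|\le|\nabla d|^2|h|^2+|u||\nabla d|\,|\nabla d|^2|h|\le C|w|^2|\nabla w|^2 .$$
Hence $A'+D\le CJ$.

Now apply (T1) to $\Delta v=d_t-f$, and to (7) with $g=-\rho\dot u-\operatorname{div}\sigma$. By (13) this gives $\|w\|_{H^2}^2\le C(D+J)$. Together with (6),
$$A'+cB\le CJ\le C\ell(R)m^2+CR^{-1}mB .$$
Take $R$ to be a large constant multiple of $m$ and absorb the last term. If $m=0$, then $J=0$ and there is nothing to absorb. ∎

**Proposition.** *If $\varepsilon_0$ is small and (3) holds, then for all large $n$*
$$\sup_{[0,T_n)}m+\int_0^{T_n}B\,dt\le K.\tag{15}$$

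*Proof.* Suppose that on an interval $[0,t]$
$$\|\nabla d\|_4^4\le\tfrac12\|\Delta d\|^2.\tag{16}$$
Then (9) gives $\|\sigma\|^2\le\frac12\|\Delta d\|^2\le\|h\|^2$. So the three quantities $m$, $A$ and $\nu\|\nabla u\|^2+\|h\|^2$ are comparable. By (10) and (11),
$$A'+cB\le CA^2\ell(A)\ \text{ on }(0,t),\qquad \int_0^tA\le CE(0).\tag{17}$$
To verify (16) we use the interpolation inequality
$$\|\nabla d\|_4^4\le C_\Omega\|\nabla d\|^{4-N}\|\Delta d\|^N,\qquad\text{where }\|\nabla d\|^2\le E(0).\tag{18}$$
Note that $m(0)\le CE_1$, and that $E(0)\to E_0$ as $n\to\infty$. So for large $n$, (3) holds with $E(0)$ in place of $E_0$.

*Case $N=2$.* If $C_\Omega\varepsilon_0\le\frac12$, then (16) holds at all times. By (17), $\frac d{dt}\log\log(e+A)\le CA$, and so $A\le K$.

*Case $N=3$.* By (18) there is $\delta=\delta(\Omega)\in(0,1]$ such that $E(0)m\le\delta$ implies (16). Suppose $E(0)m\le\delta$ on $[0,t]$. Then $\int_0^tA^2\le CE(0)\sup_{[0,t]}m\le C$. Gronwall's inequality applied to $A'\le CA^2\cdot A$ gives $m\le Cm(0)$, and hence $E(0)m\le C\varepsilon_0$, on $[0,t]$. Choose $\varepsilon_0$ so small that this bound and $E(0)m(0)$ are both at most $\delta/2$. By continuity, $E(0)m$ never reaches $\delta$. So (16) and $A\le K$ hold on $[0,T_n)$.

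In both cases $A^2\ell(A)\le KA$, and integrating (17) gives (15). ∎

Neither smallness nor the dimension plays any further role.

## 5. Two consequences

**The director is Lipschitz.** By (15) and (T3),
$$\|f\|_4\le C\|w\|_6\|\nabla d\|_{12}\le C\|w\|_6^{3/2}\|\nabla d\|_\infty^{1/2}\le K\|v\|_Z^{1/2}.$$
The kernel $t^{-9/10}e^{-ct}$ is integrable on $(0,\infty)$. So Duhamel's formula gives, for $t<T_n$,
$$\sup_{[0,t]}\|v\|_Z\le K+K\sup_{[0,t]}\|v\|_Z^{1/2}.$$
Therefore
$$\|\nabla d\|_\infty\le C\|v\|_Z\le K.\tag{19}$$
Since $X$ and $a$ are also bounded, (T4) gives $T_n=\infty$.

**The estimate of $u_t$.** Let $F=\|\sqrt\rho u_t\|^2$. Differentiate the second equation of (7) in time using (8), and then take $\phi=u_t$:
$$
\tfrac12F'+\nu\|\nabla u_t\|^2=\int\sigma_t:\nabla u_t-\int\rho\big[(u_t\cdot\nabla u)\cdot u_t+u\cdot\nabla|u_t|^2\big]-\int\rho\,u\cdot\nabla\big[(u\cdot\nabla u)\cdot u_t\big].
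$$
By Hölder's inequality, the three integrals are bounded, up to a factor $C$, by
$$
\begin{gathered}
\|\nabla d\|_\infty\|\nabla d_t\|\|\nabla u_t\|,\qquad F^{1/2}\big(\|\nabla u\|_3\|u_t\|_6+\|u\|_\infty\|\nabla u_t\|\big),\\
\big(\|u\|_6\|\nabla u\|\|\nabla u\|_6+\|u\|_6^2\|\nabla^2u\|\big)\|u_t\|_6+\|u\|_6^2\|\nabla u\|_6\|\nabla u_t\| .
\end{gathered}
$$
By (15), (19) and Sobolev's inequality, each is at most $KB^{1/2}(1+F)^{1/2}\|\nabla u_t\|$. Hence
$$F'+\nu\|\nabla u_t\|^2\le KB(1+F).$$

The function $F$ is continuous at $t=0$. By (2) and the orthogonality of $P_n$, we have $-\int S(0):\nabla\phi=\int\sqrt{\rho_0}\,g_0\cdot\phi$ for $\phi\in V_n$. Take $\phi=u_t(0)$ in (7). Since $\rho_0\le\rho_{0n}$, this gives
$$F(0)^{1/2}\le\|g_0\|+C\|P_nu_0\|_{H^2}^2\le K .$$
Gronwall's inequality and (15) now bound $F$ and $\int_0^\infty\|\nabla u_t\|^2$. Finally, (T1) gives
$$\|u\|_{H^2}\le C\big(F^{1/2}+\|u\|_6\|\nabla u\|_3+\|\nabla d\|_\infty\|\nabla^2d\|\big)\le K+K\|u\|_{H^2}^{1/2}.$$
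Altogether,
$$\sup_{t\ge0}\big(\|\sqrt\rho u_t\|+\|u\|_{H^2}+\|w\|_\infty\big)+\int_0^\infty\|\nabla u_t\|^2dt\le K.\tag{20}$$

## 6. Existence and regularity

**The limit.** Restore the index $n$. By (15) and (20), $(u^n,v^n)$ is bounded in $L^\infty H^2$, with time derivative bounded in $L^2H^1_0$. Also $\rho^n$ is bounded, and by (8), $\rho^n_t=-\operatorname{div}(\rho^nu^n)$ is bounded in $L^\infty H^{-1}$. By the Arzelà–Ascoli theorem, a subsequence satisfies, for every $T$,
$$(u^n,d^n)\to(u,d)\ \text{ in }C([0,T];H^1),\qquad \rho^n\to\rho\ \text{ in }C([0,T];H^{-1})\text{ and weak-}*\text{ in }L^\infty .$$
Since $u_t^n\rightharpoonup u_t$ in $L^2H^1_0$, we get $\rho^nu^n_t\to\rho u_t$ in distributions, and hence weakly in $L^2L^2$. The other nonlinear terms converge by the strong convergence of $(u^n,d^n)$.

So the limit takes the initial and boundary values and satisfies $|d|=1$, $0\le\rho\le\bar\rho$ and the continuity equation. It also satisfies (7) for almost every $t$ and all $\phi\in V$.

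The bounds in (15) and (20) that do not involve $\rho$ pass to the limit by weak lower semicontinuity. Moreover, for any bounded time interval $I$,
$$\int_I\|\sqrt\rho u_t\|^2=\lim_n\int_I\!\int\rho^n(2u_t^n-u_t)\cdot u_t\le\limsup_n\int_I\|\sqrt{\rho^n}u^n_t\|^2\le K|I| .$$
Hence $\sqrt\rho u_t\in L^\infty L^2$.

**Velocity, pressure and density.** The force $g=-\rho\dot u-\operatorname{div}\sigma$ satisfies
$$\|g\|\le K,\qquad \|g\|_6\le K\big(\|\nabla u_t\|+\|w\|_{H^2}\big)\in L^2(0,\infty).$$
So (T1) gives $u\in L^2W^{2,6}$ and a pressure $p\in L^\infty H^1\cap L^2W^{1,6}$. In particular $u\in L^1_{\rm loc}W^{1,\infty}$. By (T5), $\rho=\rho_0\circ X^{-1}\in L^\infty_{\rm loc}H^1$, and then $\rho_t=-u\cdot\nabla\rho\in L^\infty_{\rm loc}L^2$. This proves (4).

**The director.** Since $w$ is bounded, $|f_t|\le K(|\nabla d_t|+|d_t|+|u_t|)$. Thus $z=d_t\in L^2H^1_0$ solves
$$z_t-\Delta z=f_t\in L^2L^2 .$$
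Also $z=\Delta d+f$ is continuous from $[0,\infty)$ to $H^{-1}$, with $z(0)=h_0-u_0\cdot\nabla d_0\in H^1$. We have $z(\tau)\in H_0^1$ for almost every $\tau>0$, and $z(0)\in H^1_0$ exactly when $h_0|_{\partial\Omega}=0$.

Fix any $\tau\ge0$ with $z(\tau)\in H^1_0$, and work on $(\tau,\infty)$. By (T2), $d_t\in L^\infty H^1_0\cap L^2H^2$ and $d_{tt}\in L^2L^2$. Now apply (T1) twice to $\Delta v=d_t-f$. First, $\|f\|_{H^1}\le K$ by (13), so $v\in L^\infty H^3$. Then, since $H^2$ is an algebra, $\|f\|_{H^2}\le K\|w\|_{H^2}$, so $v\in L^2H^4$. This proves (5) for every $\tau>0$, and for $\tau=0$ when $h_0|_{\partial\Omega}=0$.

Conversely, if $z\in L^\infty(0,\infty;H^1_0)$, its continuity in $H^{-1}$ forces $z(0)\in H^1_0$. That is, $h_0|_{\partial\Omega}=0$.

## 7. Uniqueness

Take two solutions in the class (4) with the same data, and mark the second with hats. Fix $T$; in this section $K$ may depend on $T$ and on both solutions. The differences $r=\rho-\hat\rho$, $U=u-\hat u$ and $q=d-\hat d$ satisfy
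$$
\begin{gathered}
r_t+u\cdot\nabla r=-U\cdot\nabla\hat\rho,\qquad q_t-\Delta q=f-\hat f,\\
\rho(U_t+u\cdot\nabla U)-\nu\Delta U+\nabla(p-\hat p)=-\operatorname{div}(\sigma-\hat\sigma)-\rho\,U\cdot\nabla\hat u-r\beta,
\end{gathered}
$$
where $\beta=\hat u_t+\hat u\cdot\nabla\hat u\in L^2(0,T;L^6)$. By (4),
$$|f-\hat f|\le K(|\nabla q|+|q|+|U|),\qquad |\sigma-\hat\sigma|\le K|\nabla q|,\qquad \|\nabla\hat\rho\|+\|\nabla\hat u\|_3\le K .$$
Test the three equations with $|r|^{1/2}\operatorname{sgn}r$, $-\Delta q$ and $U$ respectively. Using $\|U\|_6\le C\|\nabla U\|$, we obtain
$$
\begin{aligned}
\tfrac d{dt}\|r\|_{3/2}^2&\le2\|r\|_{3/2}\|U\|_6\|\nabla\hat\rho\|\le K\big(\|r\|_{3/2}^2+\|\nabla U\|^2\big),\\
\tfrac d{dt}\|\nabla q\|^2&\le\|f-\hat f\|^2\le K\big(\|\nabla q\|^2+\|\nabla U\|^2\big),\\
\tfrac d{dt}\|\sqrt\rho U\|^2+\nu\|\nabla U\|^2&\le K\big(\|\nabla q\|^2+\|\sqrt\rho U\|^2+\|\beta\|_6^2\|r\|_{3/2}^2\big).
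\end{aligned}
$$
Add a small multiple of the first two inequalities to the third, so that the terms $\|\nabla U\|^2$ on the right are absorbed. Gronwall's inequality gives $r=0$, $q=0$ and $\sqrt\rho U=0$. The third inequality then gives $U=0$, and hence $p=\hat p$. The Theorem is proved. ∎

## 8. The compatibility conditions

This section justifies the comments on Li's statement. It is not used in the proof.

*Condition (2) is necessary.* A solution in the class (4) has $\sqrt\rho\dot u\in L^\infty L^2$. So $|\int S:\nabla\phi|\le K\|\sqrt\rho\,\phi\|$ for all $\phi\in V$ and almost every $t$. Both $S$ and $\rho$ are continuous into $L^2$, so this also holds at $t=0$. By the Riesz theorem there is $g_0\in L^2$ with $-\int S(0):\nabla\phi=\int\sqrt{\rho_0}\,g_0\cdot\phi$ for all $\phi\in V$. The Helmholtz decomposition then gives (2).

*The condition $h_0|_{\partial\Omega}=0$ is not automatic.* Let $-\Delta\theta=1$ in $\Omega$, with $\theta=0$ on $\partial\Omega$. Take $\rho_0=\bar\rho$, $u_0=0$ and $d_0=(\cos s\theta,\sin s\theta,0)$. For small $s>0$ all the other hypotheses hold, with either sign in (2). However, $|h_0|=s$ on $\bar\Omega$.

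## References

[BG] H. Brezis, T. Gallouet, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* 4 (1980), 677–681.

[CK] H. J. Choe, H. Kim, Strong solutions of the Navier–Stokes equations for nonhomogeneous incompressible fluids, *Comm. Partial Differential Equations* 28 (2003), 1183–1201.

[DHX] S. Ding, J. Huang, F. Xia, Global existence of strong solutions for incompressible hydrodynamic flow of liquid crystals with vacuum, *Filomat* 27 (2013), 1247–1257.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[Le] J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, *Acta Math.* 63 (1934), 193–248.

[LeW] Q. Lei, L. Wang, Global existence and large-time asymptotic behavior of strong solutions to the two-dimensional nematic liquid crystal flows with large initial data and vacuum, arXiv:2609.23760.

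[LGZ] Y. Liu, R. Guo, N. Zhou, Global regularity to the 2D inhomogeneous liquid crystal flows with large initial data and vacuum, *Rocky Mountain J. Math.* 52 (2022), 2085–2099.

[Li1] J. Li, Global strong solutions to incompressible nematic liquid crystal flow, arXiv:1211.5864.

[Li2] J. Li, Global strong and weak solutions to nematic liquid crystal flow in two dimensions, arXiv:1211.0131.

[LL] F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, *Comm. Pure Appl. Math.* 48 (1995), 501–537.

[LLTZ] Q. Liu, S. Liu, W. Tan, X. Zhong, Global well-posedness of the 2D nonhomogeneous incompressible nematic liquid crystal flows with vacuum, arXiv:1507.06471.

[LLZ] L. Li, Q. Liu, X. Zhong, Global strong solution to the two-dimensional density-dependent nematic liquid crystal flows with vacuum, arXiv:1508.00235.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

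[LW] X. Li, D. Wang, Global strong solution to the density-dependent incompressible flow of liquid crystals, *Trans. Amer. Math. Soc.* 367 (2015), 2301–2338.

[WD] H. Wen, S. Ding, Solutions of incompressible hydrodynamic flow of liquid crystals, *Nonlinear Anal. Real World Appl.* 12 (2011), 1510–1531.

[ZFN] Y. Zhou, J. Fan, G. Nakamura, Global strong solution to the density-dependent 2-D liquid crystal flows, *Abstr. Appl. Anal.* 2013, Article ID 947291.
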